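\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{rem}[teo]{Remark}
\newcommand{\pf}{\noindent{\bf Proof:\ \ }}
\newcommand{\fim}{\hfill $\rule{2.5mm}{2.5mm}$}
\newcommand{\I}{\textup{I}}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Colon ideals and the Tjurina number of a union of plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of the upper bound for the Tjurina number of a union of two plane curve germs that was conjectured by A. Dimca in \cite{Dimca} and proved by A. Hefez and M. E. Hernandes in \cite{HH}. The proof rests on the exact sequence of a colon ideal and on the chain rule, and it does not use the theory of value sets of fractional ideals. As a byproduct, we show that the bound is attained exactly when the union is quasihomogeneous, which solves a problem posed in \cite{HH}.
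\end{abstract}

\section{Introduction}

Let $C$ be a reduced complex plane curve germ, analytic or algebroid, with branches $C_1,\ldots,C_r$. For a non-empty subset $J$ of $\{1,\ldots,r\}$, put $C_J=\bigcup_{j\in J}C_j$. The Milnor number of $C$ is obtained from those of its branches and from their intersection multiplicities by the classical formula
\begin{equation}\label{milnor}
\mu(C)=\sum_{i=1}^{r}\mu(C_i)+2\sum_{1\leq i<j\leq r}\I(C_i,C_j)-r+1
\end{equation}
(see \cite[Theorem 6.5.1]{wall}). Dimca conjectured in \cite[Conjecture 1.7]{Dimca} that the Tjurina number $\tau$ grows no faster than $\mu$ under unions. This was confirmed by Hefez and Hernandes \cite[Theorem 4.3]{HH}:

\smallskip

\noindent{\bf Theorem} {\it For every partition of $\{1,\ldots,r\}$ into non-empty sets $J$ and $K$,}
$$\tau(C)\leq\tau(C_J)+\tau(C_K)+2\cdot\I(C_J,C_K)-1.$$
{\it Consequently,}
$$\tau(C)-\sum_{i=1}^r\tau(C_i)\leq 2\sum_{1\leq i<j\leq r}\I(C_i,C_j)-r+1=\mu(C)-\sum_{i=1}^r\mu(C_i).$$

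The theorem has since been applied to pencils of curves in \cite{pairs}. To our knowledge, the only proof so far is the one in \cite{HH}. It starts from the formula of Guzm\'an and Hefez \cite{GH} for the colength of a fractional ideal in terms of the relative maximal points of its value set. That formula is recast in algebraic terms and applied to the Jacobian ideals of $C$, $C_J$ and $C_K$, refining a result of \cite{Bayer}. The resulting correction terms are then estimated one branch at a time.

The proof given here treats each of $C_J$ and $C_K$ as a whole. In Section 2, we show that $\tau(C_J)+\tau(C_K)+2\cdot\I(C_J,C_K)-\tau(C)$ is the dimension of a quotient of two explicit ideals (see Proposition \ref{formula}). This takes the place of Sections 2 and 3 of \cite{HH} and of the estimates on the individual branches.

In Section 3, we finish the proof by showing that the Jacobian determinant of the equations of $C_J$ and $C_K$ is a non-zero element of that quotient. The idea of getting the term $-1$ from this determinant, by looking at its order along one branch, is due to Hefez and Hernandes \cite[Lemma 4.2]{HH}. They compute the order by means of the conductor of the branch. We only need an inequality, which the chain rule provides.

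In Section 4, which is not needed for the above theorem, we use the same quotient to solve the Problem stated at the end of \cite[Section 4]{HH}: the bound is attained if and only if $C$ is quasihomogeneous (see Theorem \ref{equality}).

\section{Tjurina number of a union of plane curves}

Let $R$ be $\mathbb C\{X,Y\}$ or $\mathbb C[[X,Y]]$, with maximal ideal $\mathfrak m$. We denote the colength of an ideal $\mathfrak a\subseteq R$ by $\col(\mathfrak a)=\dim_{\mathbb C}R/\mathfrak a$. For $u\in R$, put $(\mathfrak a:u)=\{p\in R;\ pu\in\mathfrak a\}$. The standard exact sequence
$$0\longrightarrow \frac{R}{(\mathfrak a:u)}\stackrel{\cdot u}{\longrightarrow}\frac{R}{\mathfrak a}\longrightarrow\frac{R}{\mathfrak a+\langle u\rangle}\longrightarrow 0$$
gives
\begin{equation}\label{colon}
\col(\mathfrak a)=\col(\mathfrak a+\langle u\rangle)+\col(\mathfrak a:u).
\end{equation}

Let $g,h\in\mathfrak m$ be reduced equations of $C_J$ and $C_K$, respectively. They are coprime in the factorial ring $R$, and $f=gh$ is a reduced equation of $C$. Put $T=\langle f,f_X,f_Y\rangle$. The invariants to be compared are the finite numbers
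$$\begin{array}{ll}
\tau(C)=\col(T), & \I(C_J,C_K)=\col\langle g,h\rangle,\vspace{0.15cm}\\
\tau(C_J)=\col\langle g,g_X,g_Y\rangle,\qquad & \tau(C_K)=\col\langle h,h_X,h_Y\rangle.
\end{array}$$
By the product rule,
\begin{equation}\label{sums}
T+\langle g\rangle=\langle g,\,hg_X,\,hg_Y\rangle\qquad\mbox{and}\qquad T+\langle h\rangle=\langle h,\,gh_X,\,gh_Y\rangle.
\end{equation}
Also, $T+\langle h\rangle\subseteq (T:g)$, because $gh\in T$.

\begin{prop}\label{formula}
One has
$$\tau(C)=\tau(C_J)+\tau(C_K)+2\cdot\I(C_J,C_K)-\dim_{\mathbb C}\frac{(T:g)}{T+\langle h\rangle}.$$
\end{prop}
\pf Let $\mathfrak a=\langle g,hg_X,hg_Y\rangle$. Then $\mathfrak a+\langle h\rangle=\langle g,h\rangle$. Since $g$ and $h$ are coprime, a congruence $ph\equiv h(Ag_X+Bg_Y)$ modulo $g$ is equivalent to $p\equiv Ag_X+Bg_Y$ modulo $g$, so $(\mathfrak a:h)=\langle g,g_X,g_Y\rangle$. From \eqref{colon} and \eqref{sums} we get
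$$\col(T+\langle g\rangle)=\I(C_J,C_K)+\tau(C_J)$$
and, exchanging $g$ and $h$,
$$\col(T+\langle h\rangle)=\I(C_J,C_K)+\tau(C_K).$$
The result follows because, again by \eqref{colon},
\begin{align*}
\tau(C)&=\col(T+\langle g\rangle)+\col(T:g)\\
&=\col(T+\langle g\rangle)+\col(T+\langle h\rangle)-\dim_{\mathbb C}\frac{(T:g)}{T+\langle h\rangle}.
\end{align*}
\fim\medskip

The value found above for $\col(T+\langle g\rangle)$ is not new. For irreducible $g$ it appears in the proof of \cite[Proposition 3.2]{HH}. In general it is a special case, for the foliation $\textup{d}f=0$, of G\'omez-Mont's formula for the GSV-index (see \cite[Proposition 6.2]{foliations}).

\section{Proof of Dimca's inequality}

In view of Proposition \ref{formula}, it suffices to find one element of $(T:g)$ outside $T+\langle h\rangle$. We take
$$W=g_Xh_Y-g_Yh_X.$$

\begin{lema}\label{jacobian}
One has $W\in(T:g)$ and $W\notin T+\langle h\rangle$.
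\end{lema}
\pf The first assertion holds because $gW=g_Xf_Y-g_Yf_X$.

For the second, let $\varphi(t)=(x(t),y(t))$ parametrize any one branch of $C_K$, and put $\nu(p)=\ord_t p(\varphi)$ for $p\in R$. Exchanging $X$ and $Y$ if necessary, we may assume that $\nu(h_Y)\leq\nu(h_X)$. The ideals $\langle g,h\rangle$ and $\langle h,h_X,h_Y\rangle$ have finite colength, so neither vanishes identically along $\varphi$. As $h(\varphi)=0$, it follows that $0<\nu(g)<\infty$ and $\nu(h_Y)<\infty$.

The chain rule gives
$$g_X(\varphi)\,x'+g_Y(\varphi)\,y'=(g(\varphi))'\qquad\mbox{and}\qquad h_X(\varphi)\,x'+h_Y(\varphi)\,y'=0.$$
Eliminating $y'$, we get $W(\varphi)\,x'=(g(\varphi))'\,h_Y(\varphi)$, and therefore
$$\nu(W)\leq\nu(g)-1+\nu(h_Y).$$
But every element $p$ of $T+\langle h\rangle=\langle h,gh_X,gh_Y\rangle$ has $\nu(p)\geq\nu(g)+\nu(h_Y)$.
\fim\medskip

We now obtain the theorem stated in the Introduction.

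\begin{teo}\label{main}
Let $C$ be a reduced complex plane curve germ, analytic or algebroid, with branches $C_1,\ldots,C_r$. For every partition of $\{1,\ldots,r\}$ into non-empty sets $J$ and $K$,
\begin{equation}\label{first}
\tau(C)\leq\tau(C_J)+\tau(C_K)+2\cdot\I(C_J,C_K)-1.
\end{equation}
Consequently,
\begin{equation}\label{second}
\tau(C)-\sum_{i=1}^r\tau(C_i)\leq 2\sum_{1\leq i<j\leq r}\I(C_i,C_j)-r+1=\mu(C)-\sum_{i=1}^r\mu(C_i).
\end{equation}
\end{teo}
\pf By Lemma \ref{jacobian}, the quotient in Proposition \ref{formula} is not zero. This proves \eqref{first}.

The inequality in \eqref{second} is trivial for $r=1$. For $r>1$ it follows by induction from \eqref{first} with $K=\{r\}$, since then $\I(C_J,C_K)=\sum_{i<r}\I(C_i,C_r)$. The equality in \eqref{second} is formula \eqref{milnor}.
\fim

\begin{rem}
The proof of \eqref{first} applies to algebroid curves over any algebraically closed field, except for the equality $\ord_t(g(\varphi))'=\nu(g)-1$. Hence \eqref{first} holds in characteristic $p>0$ provided that $p\nmid\I(C_J,C_k)$ for some $k\in K$. Some condition of this kind is needed: for $g=Y$ and $h=Y-X^p$ both curves are smooth and $T=\langle Y^2,X^p-2Y\rangle$, so $\tau(C)=2p=2\cdot\I(C_J,C_K)$.
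\end{rem}

\section{The curves that attain the bound}

In this section $R=\mathbb C\{X,Y\}$. Hefez and Hernandes observed that a family of quasihomogeneous curves attains the bound, and they asked for a description of all the curves that do. To give one, we recall three classical facts.

For a reduced $q\in\mathfrak m$, let $D(q)$ be the $R$-module of vector fields $\xi=A\partial_X+B\partial_Y$ tangent to the curve $q=0$, that is, such that $\xi(q)\in\langle q\rangle$. We write $\det(\xi,\eta)$ for the determinant of the coefficients of two vector fields.

\begin{enumerate}
\item[(a)] The curve $C$ is quasihomogeneous, that is, defined in suitable coordinates by a weighted homogeneous polynomial, if and only if $f\in\langle f_X,f_Y\rangle$, or equivalently $\tau(C)=\mu(C)$ (see \cite{saito71}).

\item[(b)] The module $D(q)$ is free of rank two, and the determinant of a basis is a unit times $q$ (see \cite[(1.7) and (1.8)]{saito80}). In particular, $\det(\xi,\eta)\in\langle q\rangle$ for all $\xi,\eta\in D(q)$.

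\item[(c)] Suppose that a vector field vanishes at the origin and that its linear part has non-zero eigenvalues whose quotient is a negative rational number. Then it is tangent to exactly two branches, and both are smooth (Briot and Bouquet; see \cite[Appendice II]{MM} or \cite[Chapter 1]{brunella}).
\end{enumerate}

\begin{teo}\label{equality}
Let $C$ be a reduced analytic plane curve germ with $r\geq2$ branches, and fix a partition of $\{1,\ldots,r\}$ into non-empty sets $J$ and $K$. The following conditions are equivalent:
\begin{enumerate}
\item $C$ is quasihomogeneous;
\item equality holds in \eqref{second};
\item equality holds in \eqref{first}.
\end{enumerate}
\end{teo}
\pf (1 $\Rightarrow$ 2) \, We have $\tau(C)=\mu(C)$ and $\tau(C_i)\leq\mu(C_i)$ for all $i$, which gives the inequality opposite to \eqref{second}.\smallskip

\noindent (2 $\Rightarrow$ 3) \, The inequality \eqref{second} for $C$ is the sum of \eqref{first} and of the inequalities \eqref{second} for $C_J$ and $C_K$. So all three must be equalities.\smallskip

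\noindent (3 $\Rightarrow$ 1) \, A reduced curve of multiplicity two is given by $Y^2-X^n$ in suitable coordinates. So we may assume that $C$ has multiplicity at least three and, by symmetry, that $C_J$ is singular. Then every element of $D(g)$ vanishes at the origin, because a non-vanishing vector field is tangent to a single branch, which is smooth.

By Proposition \ref{formula} and Lemma \ref{jacobian}, equality in \eqref{first} means that
\begin{equation}\label{onedim}
(T:g)=\mathbb C\,W+\langle h,gh_X,gh_Y\rangle.
\end{equation}
Put $H=-g_Y\partial_X+g_X\partial_Y$. Then $H(g)=0$, $H(h)=W$ and $\det(\xi,H)=\xi(g)$ for every vector field $\xi$.

Let $\xi_1,\xi_2$ be a basis of $D(g)$. Since $g\,\xi_i(h)=\xi_i(f)-h\,\xi_i(g)\in T$, by \eqref{onedim} there are $c_i\in\mathbb C$ and vector fields $\eta_i$ such that $\xi_i(h)\equiv c_iW+g\,\eta_i(h)$ modulo $h$. Hence
$$\zeta_i:=\xi_i-c_iH-g\eta_i\in D(g)\cap D(h)\subseteq D(f),\qquad i=1,2.$$
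The $\xi_i$ vanish at the origin, and $\det(\zeta_1,\zeta_2)\in\langle f\rangle\subseteq g\mathfrak m$ by (b). So, modulo $g\mathfrak m$,
\begin{align*}
\det(\xi_1,\xi_2)&\equiv\det(\xi_1-g\eta_1,\,\xi_2-g\eta_2)\\
&=\det(\zeta_1+c_1H,\,\zeta_2+c_2H)\equiv(c_2\zeta_1-c_1\zeta_2)(g).
\end{align*}
By (b) the left-hand side is a unit times $g$, hence so is the right-hand side. Dividing $c_2\zeta_1-c_1\zeta_2$ by a unit, we get a vector field $\zeta$ and an element $v\in R$ with
$$\zeta(g)=g,\qquad\zeta(h)=vh,\qquad\zeta(f)=(1+v)f.$$
By (a), it remains to show that $v(0)\neq-1$.

Let $L$ be the linear part of $\zeta$, with eigenvalues $a$ and $b$. The eigenvalues of $L$ on the homogeneous polynomials of degree $d$ are the numbers $ia+jb$, with $i,j\geq0$ integers and $i+j=d$. The initial forms of $g$ and $h$ are eigenvectors of $L$, with eigenvalues $1$ and $v(0)$. If $v(0)=-1$, there are therefore integers $i,j,k,l\geq0$ such that
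$$ia+jb=1\qquad\mbox{and}\qquad ka+lb=-1.$$
These equations force $a\neq0$ and $b\neq0$, and their sum shows that $a/b$ is a negative rational number. Since $\zeta$ is tangent to every branch of $C$, fact (c) implies that $C$ has multiplicity at most two, a contradiction.
\fim

\end{document}
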